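\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{Ample vector bundles and dual Nakano positivity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson proved that $V\otimes\det V$ is Nakano positive for any
ample vector bundle $V$ over a complex manifold. We prove that over a
compact surface it is also dual Nakano positive, and that no smaller
power of the determinant suffices. This follows from a numerical
criterion that does not require $V$ to be ample. We then show that
the same strengthening is false over general manifolds, by
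constructing quasiprojective counterexamples of every rank $r\geq2$.
In particular it cannot be obtained from a fiberwise estimate of the
$L^2$-metric, as has been proposed in the literature.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a hermitian holomorphic vector bundle with curvature
$\sum\Theta_{jk}dt_j\wedge d\bar t_k$. There are two ways to let the
curvature act on a tuple $(u_j)$ of vectors in a fiber,
$$
\sum(\Theta_{jk}u_j,u_k)\qquad\text{and}\qquad\sum(\Theta_{jk}u_k,u_j).
$$
The bundle is {\it Nakano positive} if the first form is positive
definite, and {\it dual Nakano positive} if the second one is. Each
condition implies Griffiths positivity, and neither implies the other.

Call a bundle $V$ {\it ample} if $O_{\PP(V)}(1)$ has a metric of
positive curvature. Berndtsson, \cite{B1}, \cite{B2}, showed that
bundles of weighted Bergman spaces are Nakano positive, and concluded
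that $V\otimes\det V$ is Nakano positive when $V$ is ample, over any
complex manifold. Griffiths positivity over a projective base was
found independently by Mourougane and Takayama, \cite{MT}. If $V$ is
Griffiths positive, the argument of Demailly and Skoda, \cite{DS},
shows that $V\otimes\det V$ is positive in {\it both} senses. For an
ample bundle of rank $r$ these results together give dual Nakano
positivity only for $V\otimes(\det V)^{r+2}$, and it is now known that
ample bundles on surfaces need not be Griffiths positive, \cite{DX},
\cite{O}. Our first result supplies the missing half for surfaces.

\begin{thm}
Let $V$ be an ample vector bundle, of any rank, over a compact complex
surface. Then $V\otimes\det V$ has a smooth hermitian metric which is
dual Nakano positive. The statement becomes false if $\det V$ is
replaced by $(\det V)^t$ with $0\leq t<1$.
\end{thm}

Ampleness is more than the proof needs. For a bundle $F$ of rank $r$
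over a surface with a K\"ahler form $\omega$, put
$\deg F=c_1(F)\cdot\omega$ and
$$
m(F)=\frac{\deg F}{r+1},\qquad D(F)=r\,c_1(F)^2-2(r+1)\,c_2(F).
$$
Let $\mu_{\min}$ denote the least slope of a quotient sheaf and
$\mu_{\max}$ the greatest slope of a subsheaf. On an iterated blow-up
we compute degrees with the pullback of $\omega$.

\begin{thm}
Let $F$ be a Griffiths positive bundle over a compact surface $X$
with an integral K\"ahler form $\omega$. Assume that
$\mu_{\min}(F)>m(F)$. Assume also that $D(F_1)>0$ whenever $F_1\neq0$
is a quotient bundle of the pullback of $F$ to an iterated blow-up of
$X$ and $m(F_1)\leq m(F)$. Then $F$ has a dual Nakano positive metric.
\end{thm}

For instance, a Griffiths positive bundle of rank two which is
semistable with respect to $c_1$ and satisfies $c_1^2>3c_2$ is dual
Nakano positive. The cotangent bundle of a ball quotient shows that
the constant $3$ is sharp.

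One would like to have Theorem 1.1 in the generality of Berndtsson's
theorem. This turns out to be impossible.

\begin{thm}
For every $r\geq2$ there is an ample algebraic vector bundle $V$ of
rank $r$, over a smooth quasiprojective variety, such that
$V\otimes\det V$ has no dual Nakano semipositive metric. Given
$r\geq3$ and $k\geq1$, the same can be arranged for
$S^k(V)\otimes\det V$.
\end{thm}

These results must be compared with the paper of Liu, Sun and Yang,
\cite{LSY}. It is stated there, and quoted in \cite{D}, that
$S^k(V)\otimes\det V$ is dual Nakano positive for all ample bundles over
compact manifolds. The metric used in \cite{LSY} is the $L^2$-metric,
and a related assertion about that metric appears in \cite{W}. A short
computation in section 5 shows, however, that the $L^2$-metric need not
be dual Nakano semipositive. Theorem 1.3 shows moreover that no
argument which is independent of the compactness of the base can prove
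the statement. We therefore do not regard it as established, and we do
not use it. We have not been able to decide it for compact manifolds
of dimension at least three, or for $k\geq2$ on surfaces. Nor do we
claim that the metric in Theorem 1.1 is at the same time Nakano
positive.

Both proofs start from the fact that dual Nakano positivity is a {\it
linear} inequality for the dual metric. On surfaces we combine the
Hahn--Banach theorem with the Hodge index inequality, as Buchdahl,
\cite{Bu}, and Lamari, \cite{La}, did for $(1,1)$-classes. The idea of
adapting the metric to the test form by solving an equation comes from
Chiose, \cite{Ch}, and our equation is a variant of one solved by
Wang, Yang and Yau, \cite{WYY}. For Theorem 1.3 we average a
hypothetical metric over a moduli space of binary forms. This gives an
equivariant way of assigning hermitian norms to Finsler norms, which
we rule out by a second order computation.

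\section{Curvature as a linear operator on metrics}

The bundle $F$ is dual Nakano (semi)positive precisely when its dual
$W=F^*$ is Nakano (semi)negative, and we will always work with a
metric $h$ on $W$. Nakano seminegativity passes to subbundles and
pullbacks. In a holomorphic frame it implies that
\begin{equation}\label{block}
\sum\frac{\partial^2h}{\partial t_j\partial\bar t_k}(w_j,w_k)\geq0
\end{equation}
for all constant vectors $w_j$.

For the rest of this section the base is a surface. Put
$dd^c=\frac i{2\pi}\partial\dbar$ and $R=-\frac i{2\pi}\Theta^W$. If
$u=\sum u_jdt_j$ is a $W$-valued $(1,0)$-form we write
$$
A_u=i\sum h(\,\cdot\,,u_k)\,u_j\,dt_j\wedge d\bar t_k,\qquad [u]_h=\tr A_u .
$$
For holomorphic $u$ we define $\LL h(u)=dd^c[u]_h$. This is linear in
$h$ and makes sense for any hermitian form, definite or not. When $h$
is a metric, with Chern connection $D'+\dbar$,
\begin{equation}\label{bochner}
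\LL h(u)=\frac1{2\pi}\{D'u,D'u\}_h+\tr(R\wedge A_u).
\end{equation}
The first term is nonnegative. For $u=w_1dt_2-w_2dt_1$ the second one
is the Nakano form of $R$ on $(w_1,w_2)$.

Hence $\LL h(u)$ depends only on the values of $u$ and $\partial u$ at
a point, in a local frame. These data, which we call {\it jets}, form a
vector bundle $J$, and $\LL h$ is a hermitian form on $J$. Taking first
$u=0$ and then $D'u=0$ at the point, we see that $\LL h$ is positive
definite if and only if $h$ is a metric and is Nakano negative. We
shall also use the rule
\begin{equation}\label{rule}
\LL(e^\psi h)(u)=e^\psi\big(\LL h(u')+dd^c\psi\wedge[u]_h\big),
\end{equation}
where $u'$ is the jet $(u,\partial u+\partial\psi\wedge u)$.

For selfadjoint $\operatorname{End}W$-valued $(1,1)$-forms put
$$
\langle B,B'\rangle=\tr(B\wedge B')+\tr B\wedge\tr B'
=r(r+1)\int_{|w|=1}(Bw,w)\wedge(B'w,w),
$$
where the sphere has mass one. The last expression shows that
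\begin{equation}\label{index}
\langle A,A\rangle\geq0\ \text{ if } A=\sum A_{u_\alpha},\qquad
\langle B,B\rangle\leq0\ \text{ if } B\wedge\omega=0,
\end{equation}
since a semipositive $(1,1)$-form has nonnegative square and a real
primitive one has nonpositive square.

Finally let the surface be compact, with $\int\omega^2=1$. Define
$\Lambda$ by $B\wedge\omega=(\Lambda B)\omega^2$, and put
$\Delta=\Lambda dd^c$ and $K(h)=\Lambda R$. For two metrics, with
$H=g^{-1}h$, we have the standard inequality
\begin{equation}\label{laplace}
\Delta\tr H\geq\tr\big((K(h)-K(g))H\big).
\end{equation}
We need two more known facts. If $\mu_{\min}(F)>c$ there is a metric
with $K>c$, and if $\mu_{\max}(F)<c$ there is one with $K<c$,
\cite[Theorem 1.5]{LZZ}. A family of metrics that are uniformly
equivalent to a fixed one and have uniformly bounded $K$ is bounded in
$C^{1,\alpha}$, \cite[Proposition 1]{BS}.

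\section{Singular metrics on surfaces}

\begin{prop}
Let $F$ be a bundle over a compact K\"ahler surface, $N\neq0$ a
subbundle of $W=F^*$, and $S\subset F$ the annihilator of $N$. Assume
$$
D(F)>0,\qquad \mu_{\max}(S)<m(F)<\mu_{\min}(F),
$$
where $\mu_{\max}(0)=-\infty$. Then there are $\delta>0$ and a bounded
measurable semipositive form $h$ on $W$, not almost everywhere zero on
$N$, such that $\LL h(u)\geq\delta\omega\wedge[u]_h$ in the sense of
distributions.
\end{prop}

To prove this we normalize $\int\omega^2=1$ and put
$$
\Xi(h)=R-\frac{\tr R+\delta\omega}{r+1},\qquad\text{so that}\qquad
\Xi+\tr\Xi=R-\delta\omega .
$$
The integral of $\langle\Xi,\Xi\rangle$ does not depend on $h$, and it
equals $D(F)/(r+1)$ when $\delta=0$. Choose $g_0$ with $K(g_0)>m(F)$,
and let $g=e^\psi g_0$ where $\Delta\psi=\tr K(g_0)-\deg F$. Then
$\Lambda\Xi(g)=K(g_0)-m(F)-\delta/(r+1)$. We fix $\delta>0$ so small
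that
$$
\int\langle\Xi,\Xi\rangle>0\qquad\text{and}\qquad\Lambda\Xi(g)>0.
$$

\subsection*{An equation}
Let $a$ be a smooth positive definite section of $W\otimes\bar W$, so
that $ah$ is a positive endomorphism for any metric $h$. We claim that
\begin{equation}\label{eq}
\Lambda\Xi(h)=ah
\end{equation}
has a smooth solution. The metric $g$ solves it for one choice $a_0$,
and we use the continuity method along the segment from $a_0$ to $a$.
The linearization at a solution, in the direction $h\xi$, is elliptic
of index zero. Its $L^2$-product with $\xi$ is
$$
-c\Big(\|D'\xi\|^2-\frac{\|\partial\tr\xi\|^2}{r+1}\Big)-\int\tr(ah\xi^2)
$$
with $c>0$. This is negative for $\xi\neq0$, which gives openness.

For closedness put $H=g^{-1}h$. Since $K(h)=ah+\tr(ah)+\delta$,
\eqref{laplace} gives $\Delta\tr H\geq c(\tr H)^2-C\tr H$, so $H$ is
bounded from above. Next write
$$
h=e^\varphi\tilde h,\qquad \varphi=\frac{\log\det H}{r+1},\qquad G=g^{-1}\tilde h .
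$$
Then $K(\tilde h)-K(g)=\Lambda\Xi(h)-\Lambda\Xi(g)$, and \eqref{laplace}
with the two metrics interchanged gives
$$
\Delta\tr G^{-1}\geq\tr\big((\Lambda\Xi(g)-ah)G^{-1}\big)
\geq c\tr G^{-1}-e^\varphi\tr(ag).
$$
Thus $G$ is bounded from below, and so is $H=G\det G$. The
$C^{1,\alpha}$-estimate and Schauder theory now prove the claim.

\subsection*{A bound independent of $a$}
Next we show that all these solutions satisfy
\begin{equation}\label{unif}
\sup\tr H\leq C_0\int\tr_g(h|_N)\,\omega^2
\end{equation}
with one constant $C_0$. Since $K(h)\geq0$ we have $\Delta\varphi\geq-C$.
We also have $K(\tilde h)\geq\kappa$, where $\kappa=(\tr K(g)+\delta)/(r+1)$
is a fixed function with mean value greater than $m(F)$. This says that
\begin{equation}\label{subh}
\Delta\,\tilde h(w,w)-\kappa\,\tilde h(w,w)\geq0
\end{equation}
as a hermitian form in the $1$-jet of a holomorphic section $w$.

Suppose that \eqref{unif} fails along a sequence. Normalize $\varphi$
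and $\tilde h$ separately, so that $\sup\varphi=0$ and $\sup\tr G=1$.
By the compactness of subharmonic functions we may assume that both
converge in $L^1$. The limit $\tilde h_\infty$ is not zero, since
$\Delta\tr G\geq-C\tr G$ bounds $\sup\tr G$ by a multiple of
$\int\tr G$. It vanishes on $N$, so it is a form on $W/N=S^*$, and it
still satisfies the linear inequality \eqref{subh}.

By hypothesis $S^*$ has a metric $k$ with $K(k)<m(F)$. After a
conformal change we have $K(k)\leq\kappa-c$ with $c>0$. Summing
\eqref{subh} over a $k$-orthonormal frame of $1$-jets with $D'w=0$ we
get $\Delta\tr_k\tilde h_\infty\geq c\tr_k\tilde h_\infty$. Integration
gives $\tilde h_\infty=0$, and this contradiction proves \eqref{unif}.

\subsection*{End of the proof}
Let $u_\alpha$ be finitely many smooth sections of $J$ that span every
fiber, and put $A=\sum A_{u_\alpha}$. Then $\Lambda A=ah$, where $a$ is
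positive definite and independent of $h$. If $h$ solves \eqref{eq},
then $(\Xi-A)\wedge\omega=0$, so \eqref{index} gives
$2\langle\Xi,A\rangle\geq\langle\Xi,\Xi\rangle$. By \eqref{bochner},
\begin{equation}\label{pair}
\sum_\alpha\int\big(\LL h(u_\alpha)-\delta\omega\wedge[u_\alpha]_h\big)
\geq\int\tr\big((R-\delta\omega)\wedge A\big)=\int\langle\Xi,A\rangle>0 .
\end{equation}
By \eqref{unif}, a multiple of $h$ belongs to the set of measurable
forms with $0\leq h\leq C_0g$ and $\int\tr_g(h|_N)\omega^2=1$. This set
is convex and weak$^*$ compact. The left hand side of \eqref{pair} is
linear and weak$^*$ continuous in $h$. It is also linear in
$\sum u_\alpha\otimes\bar u_\alpha$, which ranges over the convex cone
of smooth positive definite sections of $J\otimes\bar J$. By the
minimax theorem one $h$ in the set makes it nonnegative for all
choices of $u_\alpha$. This proves the proposition.

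\section{The proofs of Theorems 1.1 and 1.2}

We begin with Theorem 1.2. Let $g$ be a Griffiths negative metric on
$W$. Suppose that $\LL h$ is never positive definite. By the
Hahn--Banach theorem there is then a probability measure $\mu$ on the
unit sphere bundle of $J$ with
\begin{equation}\label{mu}
\int\LL h\,d\mu=0
\end{equation}
for all smooth hermitian forms $h$. (Forms of top degree are identified
with functions by means of $\omega^2$.)

Consider algebraic subbundles $N$ of $W$, defined on the complement
$U$ of some curve $Z$, such that $u$ takes values in $N$ for
$\mu$-almost every jet over $U$. Choose one of least rank. Almost every
jet over $U$ is then the jet of an $N$-valued form. Indeed, apply
\eqref{mu} to the pullback of a semipositive form on $W/N$ with compact
support in $U$. The integrand is the squared norm of $\partial u$
modulo $N$, which must therefore vanish. We show that both $N=0$ and
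$N\neq0$ are impossible.

\subsection*{The case $N=0$}
Now $\mu$ is carried by the jets over $Z$. Let $s_i$ be sections of an
ample line bundle that generate the ideal of the singular points of
$Z$, and put $\psi=\delta\log(\sum|s_i|^2+\eps)$. If first $\delta$ and
then $\eps$ are taken small, $e^\psi g$ is Griffiths negative
everywhere and Nakano negative at those points. Let $s$ be a reduced
defining section of $Z$. Along $Z$ the form $dd^c|s|^2\wedge[u]_g$ is
nonnegative, and at a smooth point it vanishes only when $u=w\,ds$.
For such $u\neq0$ the curvature term in \eqref{bochner} is positive, by
Griffiths negativity. Hence $\LL(e^{\psi+C|s|^2}g)>0$ over $Z$ for
large $C$, contradicting \eqref{mu}.

\subsection*{The case $N\neq0$}
Among the torsion free quotients $F_1$ of $F$ whose kernel annihilates
$N$ and which satisfy $m(F_1)\leq m(F)$, take one of least rank. Any
nonzero saturated subsheaf $S'$ of $F_1$ that annihilates $N$ has slope
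less than $m(F_1)$, since otherwise $m(F_1/S')\leq m(F_1)$. Moreover
$$
\mu_{\min}(F_1)\geq\mu_{\min}(F)>m(F_1).
$$
On an iterated blow-up $\tilde X$, both $N$ and $F_1^*$ extend to
subbundles of the pullback of $W$. The inequalities of Proposition 3.1
hold there for $F_1$ and the pullback of $\omega$. Since $\mu_{\max}$
is convex and $\mu_{\min}$ is concave as functions of the class, they
persist when we add a small K\"ahler form. Restricting to $N$ we obtain
a nonzero bounded semipositive form $h$ on $N$, over $\tilde X$, with
$\LL h(u)\geq\delta\omega\wedge[u]_h$. We shall show that $\mu$ only
sees vectors where $h$ vanishes to a definite order.

Enlarge $Z$ so that it contains the points blown up, so that $N$ has an
algebraic frame over $U$, and so that there is an \'etale morphism
$U\to\C^2$. We may take $Z$ to be the zero set of a section $s$ of a
line bundle with curvature $n\omega$, and assume $|s|\leq1$. Then
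$\varrho=|s|^{2/n}$ satisfies $dd^c\log\varrho=-\omega$ in $U$, and
$\LL(\varrho^\delta h)\geq0$ by \eqref{rule}. In our frame and
coordinates $\LL$ has constant coefficients. The convolution $h_\eps$
of $\varrho^\delta h$ with a standard radial kernel of radius $\eps$
therefore satisfies $\LL h_\eps\geq0$ wherever it is defined.

The coordinates, the inverse of their Jacobian, the frame, the dual
frame and their derivatives grow at most polynomially in $1/\varrho$.
Hence there is $b>0$ with the following property. If $\tau$ is small
and $\eps=\tau^b$, every point with $\varrho\geq\tau/2$ is the center
of a coordinate ball of radius $\eps$, on which $\varrho$ and the
matrix of $g|_N$ vary at most by a factor $2$. At such points
$h_\eps\leq C\varrho^\delta g$.

Let $\chi\geq0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Extend the form
$k=\chi(\varrho/\tau)^2\varrho^{-\delta/2}h_\eps$ from $N$ to $W$ by
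orthogonal projection. Let $\gamma$ equal
$d\log\varrho\wedge d^c\log\varrho$ where $\tau\leq\varrho\leq2\tau$,
and zero elsewhere. By \eqref{rule} we have, $\mu$-almost everywhere,
$$
\LL k(u)\geq\frac\delta2\,\omega\wedge[u]_k
-C\tau^{\delta/2}(\gamma+\omega)\wedge[u]_g
$$
and
$$
\LL\big((\varrho^n+\tau^n)^{\delta/4n}g\big)(u)
\geq(c\tau^{\delta/4}\gamma-C\omega)\wedge[u]_g .
$$
Both left hand sides have integral zero. The second inequality gives
$\int\gamma\wedge[u]_g\,d\mu\leq C\tau^{-\delta/4}$, and then the first
one gives
$$
\int_{\varrho\geq2\tau}\omega\wedge[u]_{h_\eps}\,d\mu
\leq C\tau^{\delta/4}\leq C\eps^{2\nu}
$$
for a fixed $\nu\in(0,1)$. Multiply by $\eps^{-\nu}$, sum over dyadic
$\eps$, and recall that $h_\eps$ increases with $\eps$. We find that
for almost every jet over a point $x\in U$, the form $u$ takes values in
$$
N'_x=\{w\in N_x:\ h_\eps(x)(w,w)=O(\eps^{\nu'})\text{ for all }\nu'<\nu\}.
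$$
This is a linear subspace, since $h_\eps$ is semipositive.

The inequality $\LL h\geq0$ implies, by local convolution, that
$\log h(w,w)$ is plurisubharmonic on the total space of $N$, after a
change on a null set. Fix $x\in U$ and $w\neq0$ in $N_x$. The supremum
of $\varrho^\delta h$ over the $\eps$-ball around $(x,w)$ is at least
$h_\eps(x)(w,w)$. By the submean inequality, and since $h$ is bounded
and quadratic in $w$, it is at most $Ch_{C\eps}(x)(w,w)+C\eps^2$. Thus
$w\in N'_x$ precisely when the Lelong number of $\log h$ at $(x,w)$ is
at least $\nu$. By Siu's theorem, \cite{S}, this condition defines a
proper analytic, hence algebraic, subset of the bundle of lines in $N$
over $\tilde X$. Outside a curve the spaces $N'_x$ therefore form an
algebraic subbundle of smaller rank than $N$. This contradicts the
choice of $N$, and Theorem 1.2 is proved.

\subsection*{Ample bundles}
Let $V$ be ample, $F=V\otimes\det V$, and let $\omega$ represent
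$\eta=c_1(V)$. By \cite{B1}, $F$ is Griffiths positive. We have
$m(F)=\eta^2<\mu_{\min}(F)$, since quotients of $V$ have positive
degree. On a blow-up write $F_1=Q\otimes\det V$, where $Q$ is a
quotient bundle of the pullback of $V$. Let $\rho$ be its rank and put
$e=\eta-c_1(Q)$. Then $m(F_1)\leq m(F)$ means that $e\cdot\eta\geq0$, and
$$
\frac{D(F_1)}{\rho+1}=2\big(c_1(Q)^2-c_2(Q)\big)
+2\,e\cdot\eta-\frac{\rho+2}{\rho+1}\,e^2 .
$$
The first term is twice the top self-intersection of $O_{\PP(Q)}(1)$.
It is positive, because this class remains nef after subtraction of a
small multiple of $\eta$. The sum of the other two terms is clearly
nonnegative if $e^2\leq0$. If $e^2>0$, the Hodge index theorem gives
$e\cdot c_1(Q)\geq0$, that is $e\cdot\eta\geq e^2$, and the sum is again
nonnegative. Theorem 1.2 now gives the first part of Theorem 1.1.

In the rank two example of the introduction we must check that a
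quotient line bundle, of class $c_1/2+\theta$, has positive square.
This follows from $c_1\cdot\theta\geq0$ and
$\theta^2=c_1^2/4-c_2>-c_1^2/12$.

For the last part of Theorem 1.1 we use a compact ball quotient surface
$B$, as in \cite{LSY} and \cite{D}. Its bisectional curvature is
$-|v|^2|w|^2-|(v,w)|^2$, so $\Omega^1_B\otimes K_B^{-\lambda}$ is
Griffiths positive for rational $\lambda<1/3$. On a smooth finite cover
$\pi:X\to B$ where $K_B^\lambda$ exists, \cite[Theorem 4.1.10]{Laz}, it
defines an ample bundle $V$, and
$$
V\otimes(\det V)^t=\pi^*\big(\Omega_B^1\otimes K_B^{t(1-2\lambda)-\lambda}\big).
$$
If $t<1$ the exponent is negative for $\lambda$ close to $1/3$. Dual
Nakano positivity would then give a Nakano negative metric on
$\pi^*T_B$. For $u=d\pi$ we would get $\int dd^c[u]>0$, contrary to
Stokes' theorem.

\section{Bundles of projective lines}

We regard functions on $\PP^1$ as functions on the unit sphere of
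$\C^2$, with its invariant probability measure. Write
$zz^*=(1+\sigma\cdot x)/2$, where $\sigma_1,\sigma_2,\sigma_3$ are the
Pauli matrices and $x\in S^2$. Let $H_l$ be the space of real spherical
harmonics of degree $l$ in $x$. Put $z^\perp=(\bar z_2,-\bar z_1)$ and
$$
p=z_1^2\bar z_2^3,\qquad \Psi'=(0,\,z_1^2\bar z_2^2),\qquad
\Psi''=\big(2z_1^3\bar z_2^3,\ z_1^2\bar z_2^2(|z_2|^2-|z_1|^2)\big).
$$
The components of $\Psi'$ and $\Psi''$ lie in the complexifications of
$H_2$ and $H_3$ respectively, and
$\sum\bar z_j\Psi'_j=\sum\bar z_j\Psi''_j=p$. Let
$$
(\psi_1,\psi_2)=\tfrac12(3\Psi'-\Psi'')=2\Psi'-pz .
$$
Polarize $\psi_j$ and evaluate at $y=z+\zeta z^\perp$. We get
\begin{equation}\label{polar}
\sum\bar z_j\psi_j(z,\bar y)=z_1^2\bar z_2^3-z_1^3\bar z_2^2\bar\zeta
-z_1^4\bar z_2\bar\zeta^2+z_1^5\bar\zeta^3=:\sum_{k=0}^3p_k\bar\zeta^k,
\end{equation}
and the numbers $60\|p_k\|^2$ are $1,1,2,10$.

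This already gives the example announced in the introduction. Let
$$
f=2\operatorname{Re}\sum t_j\psi_j+\Big|\sum t_j\dbar\psi_j\Big|^2+\eps|t|^2,
$$
the norm being that of $i\partial\dbar\log|z|^2$. Then $\log|z|^2+f$
defines a positively curved metric on $O(1)$ over $U\times\PP^1$, for a
small ball $U$ around $0$ in $\C^2$. The associated $L^2$-metric on
$V\otimes\det V$ is $(z_a,z_b)=\int z_a\bar z_be^{-3f}$. Its first
derivatives vanish at $t=0$, so at that point
$$
\sum(\Theta_{jk}z_k,z_j)=3\|p_1\|^2-9\|p_0\|^2+3\eps=-\frac1{10}+3\eps .
$$
For small $\eps$ the $L^2$-metric is thus not dual Nakano semipositive.

To exclude all other metrics as well we pass to a universal family. Fix
$d=9$, let $m$ be odd, and put $n=3(dm+1)$. Let $\mathcal U$ be the set
of $n$-tuples $P=(P_i)$ of binary forms of degree $dm$ that span the
space of all such forms. The points of the projectivization of
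$\mathcal U$ are stable for $SL_2$, and $PSL_2$ acts freely on them.
The quotient $Y_0$ is smooth and quasiprojective, and $O(2)$ descends
to an ample line bundle on it. Since $dm$ is odd,
$(\C^2)^*\otimes O(1)$ also descends. For rational $\lambda>0$ we can
therefore define
$$
L=O(\lambda),\qquad V=\Big((\C^2)^*\otimes O\big(\tfrac1{dm}+\lambda\big)\Big)
\oplus L^{\oplus(r-2)}
$$
on a smooth finite cover $Y$ of $Y_0$, by \cite[Theorem 4.1.10]{Laz}.
The $P_i$ embed the projectivization of the first summand into
$\PP^{n-1}\times Y$, and its $O(dm)$ is the pullback of
$O(1)\boxtimes L^{dm}$. Hence $V$ is ample, both algebraically and in
the sense of curvature.

For the values of $r$ and $k$ in Theorem 1.3, $S^k(V)\otimes\det V$ has
a direct summand $(\C^2)^*\otimes O((2t+1)/dm)$, where $t>1$ tends to
$1$ as $\lambda\to0$. We assume from now on that this summand is dual
Nakano semipositive for all $m$ and $\lambda$, and look for a
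contradiction.

Summing the dual metric over the sheets of $Y\to Y_0$ gives a continuous
function $H$ on $\mathcal U$, with values in the positive hermitian
forms on $\C^2$. It satisfies
$$
H(P\circ A)(w,w)=|\det A|^{2t}H(P)(Aw,Aw),\qquad A\in GL_2 .
$$
It satisfies \eqref{block} off the branch locus, and hence everywhere,
since the Levi form of a continuous plurisubharmonic function puts no
mass on a hypersurface. The group $GL_n$ acts transitively on
$\mathcal U$ and commutes with $GL_2$. We average over it against a
smooth, compactly supported, $U(n)$-biinvariant density. Then $H$
becomes a smooth function of $\sum|P_i|^2$. Inequality \eqref{block}
holds along any holomorphic family with two parameters and any finite
number of $P_i$. Indeed it involves only the Gram matrix of $P$ and its
two first derivatives, which has rank at most $n$.

Let $\HH=H_0\oplus\dots\oplus H_d$. We identify $\HH$ with the real
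polynomials of bidegree $(d,d)$, and with the hermitian operators $B$
on $S^d\C^2$, through $B(z)=(Bz^d,z^d)$. For positive definite
$q\in\HH$ put $\Phi(q)=H(q^m)$. By unitary invariance we may normalize
so that $\Phi(1)$ is the standard form.

We record three properties of $\Phi$, extending its derivatives
complex linearly. With $\partial_Aq=\sum(Az)_c\,\partial q/\partial z_c$,
equivariance gives
\begin{equation}\label{P1}
\Phi'(q)[\partial_Aq](w,w')=\Phi(q)(Aw,w')+t\tr A\ \Phi(q)(w,w').
\end{equation}
Next, \eqref{block} for the $m$th power of
$|q^{1/2}z^d+q^{-1/2}\sum t_jB_jz^d|^2$ gives
\begin{equation}\label{P2}
\sum_{j,k}\Big(\Phi''(q)[B_j,B_k^*]+\Phi'(q)[B_k^*q^{-1}B_j]\Big)(e_j,e_k)\geq0
\end{equation}
for all operators $B_1,B_2$. Here $e_1,e_2$ is the standard basis.

Finally, for a $2\times2$ matrix $Z$ with entries in $\HH\otimes\C$ put
$$
\Phi'(q)\cdot Z=\sum\Phi'(q)[Z_{jk}](e_j,e_k).
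$$
This is nonnegative if $q^{m-1}Z=\sum Y_\alpha Y_\alpha^*$ with
holomorphic polynomial vectors $Y_\alpha$, as we see from \eqref{block}
for $q^m+m\sum|t_1Y_{\alpha1}+t_2Y_{\alpha2}|^2$. In particular
$\Phi'(q)[B]\geq0$ for positive operators $B$. Since
$\Phi'(q)[q]=\frac{2t+1}d\Phi(q)$, it follows that $\Phi$ and $\Phi'$ are
bounded on a fixed compact ball around $1$, uniformly in $m$ and in
$t\leq2$.

A theorem of Catlin and D'Angelo, \cite[Theorem 1 and its
Corollary]{CD}, implies that $q^{m-1}Z$ has such a representation for
all large $m$, provided that $q$ is a positive definite operator and
that $Z(z)$ is positive definite for $z\neq0$. Let $Z(z)\geq0$ and
$\eps>0$, and apply this to $Z+\eps^3q/2$. Then $q^{m-1}(Z+\eps^3q)$ is
an interior point of the cone of sums $\sum Y_\alpha Y_\alpha^*$. It
stays in the cone for nearby $(q,Z)$ and all larger $m$. By compactness
we can thus choose $m=m(\eps)$ so that, for $q$ in our ball,
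\begin{equation}\label{P3}
\Phi'(q)\cdot Z\geq-C\eps^3\|Z\|\qquad\text{if }Z(z)\geq0\text{ for all }z .
\end{equation}
We also choose $t<1+\eps^3$.

\section{The proof of Theorem 1.3}

We show that \eqref{P1}, \eqref{P2} and \eqref{P3} are incompatible as
$\eps\to0$. Derivatives of $\Phi$ are taken at $q=1+\eps f$, with $f$
in a bounded subset of $\HH$.

Let $z'=d^{-1}(\partial q/\partial z_2,-\partial q/\partial z_1)$. The
entries of the matrix $z'(z^\perp)^*$ are of the form $\partial_Aq$, and
\eqref{P1} gives $\Phi'\cdot z'(z^\perp)^*=(t-1)\tr\Phi/d$. On the unit
sphere $z'=(1+\eps f)z^\perp-\frac\eps d\,\partial f(z^\perp)\,z$. Put
$\Pi=z^\perp(z^\perp)^*=(1-\sigma\cdot x)/2$. Taking hermitian parts we get
\begin{equation}\label{null}
\Phi'\cdot\Big((1+\eps f)\Pi-\frac\eps{2d}\,\sigma\cdot\nabla_Sf\Big)=O(\eps^3),
\end{equation}
where $\nabla_S$ is the gradient on $S^2$. (It is enough to identify the
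last term for $f=x_i$, when $\sigma\cdot\nabla_Sf$ is the off-diagonal
part of $\sigma_i$ in the basis $z,z^\perp$.) It is here that the
exponent $1$ of the determinant is essential.

\subsection*{The first derivative}
Put
$$
M[h](w,w')=\frac6d\int h\,(w,z)(z,w').
$$
We claim that, along a subsequence,
\begin{equation}\label{first}
\Phi'[h]\to M[h]\qquad\text{if $f$ and $h$ have degree at most $4$ in $x$},
\end{equation}
uniformly on bounded sets. For $\deg h\leq1$ and any $f$ this follows
from \eqref{P1}.

By \eqref{null}, $\Phi'\cdot\Pi=O(\eps)$. If $Z$ is hermitian and
$z^*Zz=0$, then $\pm Z\leq\eps^{1/2}+C\eps^{-1/2}\Pi$, so
$\Phi'\cdot Z\to0$ by \eqref{P3}. We use this for $Z=h(\sigma_i-x_i)$
with $\deg h<d$. Let $\Phi_1$ be a locally uniform limit of the
uniformly Lipschitz functions $(\Phi(1+\eps f)-\Phi(1))/\eps$ on $\HH$.
Let $v_0$ be its trace and $v_i$ its pairing with $\sigma_i$. Then, as
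distributions,
$$
\partial_hv_i=\partial_{x_ih}v_0,\qquad\text{and hence}\qquad
\partial_{x_ih}\partial_{h'}v_0=\partial_h\partial_{x_ih'}v_0,
$$
if $h$ and $h'$ have degree less than $d$. The first identity shows that
$\partial_hv_0$ is constant for $\deg h\leq2$. The second then shows by
induction that $\partial_h\partial_{h'}v_0=0$ when
$\deg h+\deg h'\leq d+2$. So $\Phi_1$ is linear on
$H_0\oplus\dots\oplus H_4$, and by $SU(2)$-equivariance it equals $M$
there. By \eqref{P2} with $B_j=w_jB$, our difference quotients,
evaluated on $(w,w)$, become convex after addition of $C\eps\|f\|^2$.
Their gradients therefore converge too, which proves \eqref{first}.

\subsection*{The averaged second derivative}
From now on $f=f_2+f_3$ lies in $H_2\oplus H_3$, which we give the norm
$|f|_*^2=30\|f_2\|^2+42\|f_3\|^2$. Let $\theta=\chi(|f|_*^2)$ be a smooth
probability density with compact support and $\chi'\leq0$, and put
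$\theta_1=-2\chi'(|f|_*^2)\geq0$. Let $Q=\int\Phi''\theta\,df$.
Integration by parts gives, for $h\in H_2\oplus H_3$,
\begin{equation}\label{parts}
Q[h,h']=\frac1\eps\int\Phi'[h']\,(f,h)_*\,\theta_1\,df .
\end{equation}
The form $Q$ is symmetric and $SU(2)$-equivariant. By the
Clebsch--Gordan rule there are real numbers $\alpha_l$ and $\beta_l$,
depending on $\eps$, such that for $h\in H_l$
$$
Q[h,h'](w,w')=2c\int hh'(w,z)(z,w'),\qquad
c=\begin{cases}\alpha_l,&h'\in H_l,\\ \beta_l,&h'\in H_{l-1}.\end{cases}
$$

We first determine $\beta_2$. Let $h\in H_2$, let $A$ be hermitian and
traceless, and put $a=(Az,z)$. Then
$\partial_Aq=d\,a+\eps(d\,af+\partial_Af)$, where $f$ is taken
homogeneous of degree zero. Multiply \eqref{P1} by
$(f,h)_*\theta_1/\eps$ and integrate. By \eqref{parts} and
\eqref{first}, and since $M[h]=0$,
$$
d\,Q[h,a]+M[d\,ah+\partial_Ah]\to0 .
$$
The vector field $\partial_A$ on $\PP^1$ has divergence $-2a$, and
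$\partial_Ab+ab$ has degree at most one if $b\in H_1$. An integration
by parts therefore gives $M[\partial_Ah]=3M[ah]$. Since
$Q[h,a]=\frac d3\beta_2M[ah]$, we conclude that
\begin{equation}\label{beta}
\beta_2\to-3(d+3)/d^2 .
\end{equation}

Next extend $f$ to a harmonic polynomial on $\mathbb R^3$ and put
$$
X_f=\sigma\cdot\nabla f-x\cdot\nabla f-50f_2\Pi
=\sigma\cdot\nabla_Sf-(2\,x\cdot\nabla f+50f_2)\Pi .
$$
If we add $\eps X_f/2d$ to the matrix in \eqref{null} we get
$(1+O(\eps))\Pi$, which is semipositive. Hence
$\Phi'\cdot X_f\geq-C\eps^2$ by \eqref{P3}. Integrating against
$\theta_1/\eps$ and using \eqref{parts} we obtain
$$
\sum_hQ[h,\cdot\,]\cdot X_h\geq-C\eps,
$$
where $h$ runs through $*$-orthonormal bases of $H_2$ and $H_3$. For
$h\in H_l$,
$$
Q[h,\cdot\,]\cdot(\sigma\cdot\nabla h-x\cdot\nabla h)=2l(\beta_l-\alpha_l)\|h\|^2 .
$$
For $h\in H_2$ the components of $xh$ in $H_1$ and $H_3$ have squared
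norms $\frac25\|h\|^2$ and $\frac35\|h\|^2$, so
$$
Q[h,\cdot\,]\cdot h\Pi=\big(\alpha_2-\tfrac25\beta_2-\tfrac35\beta_3\big)\|h\|^2 .
$$
There are five basis elements with $\|h\|^2=1/30$ and seven with
$\|h\|^2=1/42$. Adding up we arrive at
\begin{equation}\label{key}
9\alpha_2-6\beta_3+\alpha_3\leq4\beta_2+C\eps .
\end{equation}

\subsection*{The contradiction}
Let $B_j$ be the operators that correspond to the functions $\psi_j$ of
section 5, and integrate \eqref{P2} against $\theta$. By \eqref{key}
and \eqref{beta} the first term gives
$$
\frac12(9\alpha_2-6\beta_3+\alpha_3)\|p\|^2
\leq-\frac1{10d}\Big(1+\frac3d\Big)+o(1).
$$
The average $\int\Phi'\theta\,df$ is equivariant. It therefore vanishes
on $H_l$ for $l\geq2$, and so it tends to $M$ on all of $\HH$. By
\eqref{polar} the second term then tends to
$$
\frac6d\int\Big|\sum\bar z_jB_jz^d\Big|^2
=\frac6d\sum_{k=0}^3\binom dk^{-1}\|p_k\|^2 .
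$$
Multiplying by $10d$ and recalling that $d=9$, we find that
$$
0\leq-\Big(1+\frac13\Big)+\Big(1+\frac19+\frac2{36}+\frac{10}{84}\Big)=-\frac1{21}.
$$
This contradiction completes the proof of Theorem 1.3.

\end{document}
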